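# Generalized dynamical entropies of arbitrary wind tree models in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a polygonal or polyhedral billiard cut a block of initial conditions into subblocks. We prove that a typical subblock at time $t$ has measure $t^{-3}$, up to logarithms, in two dimensions, and $t^{-6+o(1)}$ in three. This holds for every table, including every periodic wind tree configuration, whatever its density and orientations. The Tsallis entropies of index $2/3$ and $5/6$, respectively, therefore grow linearly up to slowly growing factors. In two dimensions the Rényi entropies of order $1/2<q<3/2$ are all asymptotic to $3\ln t$, and periodic orbits cause a transition at $q=3/2$.

## 1 Introduction

A dynamical entropy describes how fast the observation of an orbit narrows down its initial condition. In a chaotic system the set of compatible initial conditions shrinks exponentially. In a billiard with flat walls, neighbouring orbits separate only linearly until they pass on different sides of an edge. The Kolmogorov–Sinai entropy then vanishes, and one expects a power law.

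Van Beijeren [1] computed this power for a dilute wind tree model of randomly oriented squares on a torus. Treating collisions as uncorrelated and corners as Poisson distributed, he found a number of cells growing as $t^3$, and hence a Tsallis entropy [2] $S_{2/3}$ proportional to $t$. For dimension $d$ he proposed the exponent $2d-1$. The argument is heuristic, since a long orbit returns to each scatterer many times.

Rigorous work has mostly concerned the number of collision sequences of length $n$. This is subexponential in every polygon [3] and cubic in rational convex polygons [4,5]. It is at least quadratic in general [6], with an improvement along a subsequence for almost every right triangle [7]. Gutkin and Rams [8] gave polynomial upper bounds for orbits with a typical starting point or direction. Closest to our question, Krueger, Nogueira and Troubetzkoy [9] obtained the exponent 3 along a subsequence for a dense $G_\delta$ set of polygons. They also showed that $n^{6+o(1)}$ cells carry most of the measure in any polygon. In three dimensions the count is subexponential for convex polyhedra [10] and of order $n^6$ for the cube [11].

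Here we determine the measure of a typical cell for every table in dimensions two and three (Theorems 1 and 2). We assume no randomness, low density, rationality or convexity.

Our starting point is an identity between angular Fourier modes. It goes back to Guillemin and Kazhdan [12] (see also [13]) and was developed for flat cone surfaces by Forni and Moll [14]. Essentially the form (7) below is used in the recent proofs of ergodicity and weak mixing for irrational triangles [15]. We apply it to plane sections of the table and combine it with a logarithmic capacity estimate. Three dimensions require a further argument, in which test functions belonging to many time scales are combined into one.

Section 2 defines the entropies and bounds them from above. Section 3 proves the lower bounds, and Section 4 compares the outcome with [1].

## 2 Dynamical Tsallis entropies

A *table* is a compact connected polyhedral manifold with boundary, of dimension $d\in\{2,3\}$, in $\mathbb R^d$ or in a flat $d$-torus. Its boundary is nonempty and consists of finitely many bounded flat faces. Faces meet in *edges*, which for $d=2$ are the corners. A torus with finitely many disjoint squares or cubes removed is a table. The particle has unit speed, and $\mu$ is the normalized Liouville measure on phase points $z=(x,v)$.

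For $d=2$, orbits can be continued through a corner of angle $\pi/k$, $k$ an integer, because its mirror images tile a neighbourhood of it. Such corners may be counted as edges or ignored, provided that at least one corner is counted. The proofs cover both conventions.

The initial block is
$$\mathcal B=\{(x_0+u+sv,\,v):\ u\perp v_0,\ |u|<\epsilon_r,\ |s|<\epsilon_r,\ |v-v_0|<\epsilon_v\}.\tag{1}$$
Here $\epsilon_v\le1/2$, and the ball of radius $2\epsilon_r$ about $x_0$ lies in the interior of the table. The *subblocks* at time $t$ are the connected components of the set of $z\in\mathcal B$ whose orbit meets no edge during $[0,t]$.

Let $\mathbb P$ be $\mu$ conditioned on $\mathcal B$. Write $p_i$ for the probabilities of the subblocks and $p_t(z)$ for that of the subblock containing $z$, so that $\sum_ip_i^q=\mathbb E\,p_t^{q-1}$. The Tsallis and Rényi entropies are
$$S_q(t)=\frac{1-\sum_ip_i^q}{q-1},\qquad H_q(t)=\frac{\ln\sum_ip_i^q}{1-q}.\tag{2}$$
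Both equal the Shannon entropy at $q=1$, and $H_q$ is nonincreasing in $q$. Throughout, $t$ is large, and the positive constants $c,C$ may depend on the table and the block.

We need a standard estimate. For $h\le1\le T$,
$$\mu\{\text{the orbit comes within }h\text{ of an edge in a given time interval of length }T\}\le CTh.\tag{3}$$
Indeed, such an orbit spends a time at least $h$ in the $2h$-neighbourhood of the edges, which has measure $O(h^2)$, and $\mu$ is invariant.

Suppose that the orbit of $z$, with coordinates $(u,s,v)$ in (1), stays farther than $h$ from the edges during $[-2\epsilon_r,t+2\epsilon_r]$. By unfolding, its subblock contains all points of $\mathcal B$ with $|u'-u|<h/3$ and $|v'-v|<h/(3t)$. Thus $p_t(z)\ge ch^{2(d-1)}t^{1-d}$. Put $\alpha=3(d-1)$ and take $h$ proportional to $1/(Kt)$. Then (3) gives
$$\mathbb P\big(p_t<K^{-2(d-1)}t^{-\alpha}\big)\le C/K\qquad(K\ge1).\tag{4}$$
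Integrating this tail for $q<1$, and then using monotonicity in $q$, we obtain
$$H_q(t)\le\alpha\ln t+C_q\qquad\text{for }q>1-\frac1{2(d-1)}.\tag{5}$$
In particular $S_{1-1/\alpha}(t)\le Ct$. It remains to show that typical orbits really do come this close to the edges.

## 3 Wind tree models

### 3.1 An energy inequality

A *frame* is a pair $\xi=(z,e)$, where $e\perp v$ is a unit vector. On a face, a frame is identified with its mirror image. Let $m$ be the probability measure under which $z$ has law $\mu$ and $e$ is uniform.

For $\zeta=(s,y)\in\mathbb R^2$, define the *shift* $\xi+\zeta$ by following the billiard path with initial velocity $sv+ye$ for unit time, reflecting both $v$ and $e$ at each collision. It is undefined if the path meets an edge. For fixed $\zeta$ it is defined almost everywhere and preserves $m$.

A convex set $U\ni0$ is *free* for $\xi$ if $\xi+\zeta$ is defined for all $\zeta\in U$. By unfolding, shifts within a free set compose like translations of the plane. For $\tau\ge1$, let $r_\tau(\xi)$ be the radius of the largest free open disc about $0$ in the *scaled coordinates* $(s/\tau,\tau y)$. This function is 1-Lipschitz in those coordinates, and $r_\tau\le\tau r_1$.

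Call a bounded measurable function $f$ *$\varepsilon$-admissible* if it vanishes where $r_1<\varepsilon$ and satisfies $|f(\xi+\zeta)-f(\xi)|\le\text{const}\,|\zeta|$. Its derivatives $Xf$ and $Yf$ with respect to $s$ and $y$ exist almost everywhere. With norms in $L^2(m)$, its Dirichlet integral in scaled coordinates is
$$\mathcal E_\tau(f)=\tau^2\|Xf\|^2+\tau^{-2}\|Yf\|^2.$$

The plane through $x$ spanned by $v$ and $e$ cuts the table in a polygonal *slice*, whose corners lie on edges. On a torus we slice the periodically repeated table. Let $\Omega_R$ be the set of frames for which a path of length at most $R$ in the slice joins $x$ to a corner.

For $d=2$, $\Omega_R$ contains all frames once $R$ is large. For $d=3$, let $R_0$ bound the diameters of the faces. If the orbit of $z$ hits a face within time $R-R_0$, we can continue along that face to a corner of the slice, so $(z,e)\in\Omega_R$ for every $e$. The remaining $z$ have a measure $\kappa(R)$, which tends to zero as $R\to\infty$ because almost every orbit hits a face.

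**Lemma 1.** *If $f$ is real and $\varepsilon$-admissible, $R>\varepsilon$ and $\tau\ge1$, then*
$$\Big(\int_{\Omega_R}f\,dm\Big)^2\le R^2\ln(R/\varepsilon)\,\mathcal E_\tau(f).\tag{6}$$

*Proof.* Rotating $(v,e)$ in its own plane, by $v+ie\mapsto\exp(-i\theta)(v+ie)$, commutes with reflections and preserves $m$, $r_1$ and $\Omega_R$. Let $f_n$ be the Fourier component of $f$ that is multiplied by $\exp(in\theta)$ under this rotation. Each $f_n$ is $\varepsilon$-admissible. Since $X\pm iY=(v\pm ie)\cdot\nabla_x$,
$$(X\pm iY)f_{n\pm1}=(Xf)_n\pm i(Yf)_n.$$

Shifts are unitary, and those shorter than $\varepsilon/2$ commute on $\varepsilon$-admissible functions. Taking limits of difference quotients gives $\langle Xf_n,Yf_n\rangle=\langle Yf_n,Xf_n\rangle$. Hence, for both signs,
$$\|(X\pm iY)f_n\|^2=D_n:=\|Xf_n\|^2+\|Yf_n\|^2.$$
It follows that $D_{n-1}-D_{n+1}\le4\|(Xf)_n\|\,\|(Yf)_n\|$. By Parseval's identity $D_n\to0$. Summing over $n=1,3,5,\dots$ gives
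$$D_0\le4\|Xf\|\,\|Yf\|\le2\mathcal E_\tau(f).\tag{7}$$

On each oriented slice, $f_0$ is a function of position alone. Divide the slice into cells according to the nearest corner. A shortest path to the set of corners is straight, since it could bend only at a corner. Each cell, truncated at distance $R$, is therefore star-shaped about its corner, of the form $r<R(\theta)\le R$ in polar coordinates. As $f_0$ vanishes for $r<\varepsilon$, the Cauchy–Schwarz inequality gives
$$f_0(r,\theta)^2\le\ln(R/\varepsilon)\int_0^{R(\theta)}|\nabla f_0|^2\,r'\,dr'.$$
Integrate against $r\,dr\,d\theta$, then over all cells and slices. On a torus, take one cell from each class of lattice translates. The result is $\int_{\Omega_R}f_0^2\,dm\le\frac12R^2\ln(R/\varepsilon)D_0$. Since $f$ and $f_0$ have the same integral over $\Omega_R$, (6) follows from (7). ∎

Let $V(T,w)$ be the set of frames for which $[-T,T]\times[-w,w]$ is free. Suppose $\tau=\sqrt{T/w}\ge2$. Then $r_\tau^2\ge Tw$ on $V(T,w)$.

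For $d=2$, $r_\tau$ is bounded and $f=(r_\tau^2-1)_+$ is $(1/\tau)$-admissible. With $I=\int r_\tau^2\,dm$ we have $\int f\,dm\ge I-1$ and $\mathcal E_\tau(f)\le4I$. Lemma 1 gives $I\le C\ln\tau$, so
$$m(V(T,w))\le\frac{C\ln(T/w)}{Tw}\qquad(d=2).\tag{8}$$
For $d=3$ and $Tw\ge4$, take $f=\min\{1,(2r_\tau/\sqrt{Tw}-1)_+\}$, whose energy is at most $4/(Tw)$. This gives
$$m(V(T,w))\le\kappa(R)+2R\sqrt{\frac{\ln(R\tau)}{Tw}}\qquad(d=3).\tag{9}$$

### 3.2 Two dimensions

Unfold the orbit of $z\in\mathcal B$ along the $s$-axis, and attach to it the rectangles
$$[\tfrac t7,\tfrac{2t}7]\times[0,w],\qquad[\tfrac{3t}7,\tfrac{4t}7]\times[-w,0],\qquad[\tfrac{5t}7,\tfrac{6t}7]\times[0,w].$$
If one of them contains no corner, the frame at its centre lies in $V(t/14,w/2)$. That frame is reached by measure preserving shifts. By (8), this has probability at most $C\ln t/(tw)$ for $c/t\le w\le w_0$. We fix the constant $w_0>2\sup r_1$, so that it cannot happen at all for $w=w_0$.

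Otherwise each rectangle contains a transversal segment from the orbit to a corner, at abscissae $s_1<s_2<s_3$. Move $z$ along a path in its subblock, and write the unfolded orbit as the graph of an affine function $y(s)$. The orbit point with abscissa $s_j$ slides along the $j$th transversal and cannot reach the corner. Thus
$$y(s_1)<w,\qquad y(s_2)>-w,\qquad y(s_3)<w.$$
Now $y(s_2)$ is a convex combination of $y(s_1)$ and $y(s_3)$ with weights at least $1/4$. Hence $|y(s_1)|,|y(s_3)|\le7w$. In particular the slope stays $O(w/t)$, so this description remains valid along the whole path.

These lines have measure $O(w^2/t)$, and therefore $p_t(z)\le Cw^2/t$. Choosing $w=w_0$ and $w=cK/t$, we find
$$p_t\le C/t,\qquad\mathbb P\big(p_t>K^2t^{-3}\big)\le\frac{C\ln t}{K}\quad(K\ge1).\tag{10}$$

**Theorem 1.** *For every two-dimensional table and every block, the following hold.*

(a) *For $1/2<q<3/2$,*
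$$3\ln t-2\ln\ln t-C_q\le H_q(t)\le3\ln t+C_q.$$
*In particular $c\,t(\ln t)^{-2/3}\le S_{2/3}(t)\le Ct$.*

(b) *For almost every $z$, $-\ln p_t(z)=3\ln t+O(\ln\ln t)$.*

(c) *If the block meets a periodic orbit that avoids the corners, then for $q\ge3/2$,*
$$H_q(t)=\frac q{q-1}\ln t+O(\ln\ln t).$$

*Proof.* For $1<q<3/2$, integrating (10) gives $\mathbb E\,p_t^{q-1}\le C_q(t^{-3}\ln^2t)^{q-1}$. Monotonicity in $q$ and (5) then give (a).

For (b), apply the Borel–Cantelli lemma to (4) and (10) with $t=2^j$ and $K=j^3$, and use that $p_t(z)$ is nonincreasing in $t$.

For (c), the two bounds in (10) give $\mathbb E\,p_t^{1/2}\le Ct^{-3/2}\ln^2t$, and then $\sum_ip_i^q\le C_qt^{-q}\ln^2t$. The periodic orbit keeps a fixed distance from the corners. By Section 2 its subblock has probability at least $c/t$, so $\sum_ip_i^q\ge(c/t)^q$. ∎

### 3.3 Near misses in three dimensions

Estimate (9) shows that a subblock is thin in some transverse direction. It could still be long in the other, if all the edges passed at close range were nearly parallel when seen along the orbit. We now exclude this.

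Fix $0<\delta<1/40$, let $T$ be large, and put $\rho=T^{-9/10}$. Call $z$ *clean* if, during $|s|\le2T$, its orbit meets no edge and

1. stays at distance at least $T^{-3/5}$ from the vertices;
2. makes an angle at least $T^{-1/5}$ with any edge within distance $2\rho$;
3. is farther than $2\rho$ from all edges when $\big||s|-T\big|\le1$.

The argument for (3) bounds the measures of the three violations by $CT\cdot T^{-6/5}$, $CT\rho\,T^{-2/5}$ and $C\rho$. The unclean points thus have measure $O(T^{-1/5})$.

Each visit of a clean orbit to the $2\rho$-neighbourhood of an edge lasts $O(T^{-7/10})$, much less than the distance to the vertices. It therefore takes place in a single wedge, where unfolding turns the orbit and the edge into two straight lines. If their distance $h_i$ is at most $\rho$, we call the visit a *near miss*. It has a time $s_i$ of closest approach and a unit *normal* $n_i$, pointing along the common perpendicular towards the edge. By unfolding we regard all $n_i$ as vectors in the plane $v^\perp$.

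The geometry of two lines gives the following rule for $u\perp v$ with $|u|\le\rho/2$.

**(R)** The strip swept out by translating the orbit from $0$ to $u$ meets an edge exactly at the near misses with $u\cdot n_i\ge h_i$, at times $s_i+O(T^{-7/10})$. On a time interval with no such near miss, the translated orbit passes the same edges with the same normals, at distances $h_i-u\cdot n_i$ and times $s_i+O(T^{-7/10})$. All its near misses at distance at most $\rho/2$ arise in this way.

Let $A$ be the set of clean $z$ for which all near misses with $|s_i|\le T$ and $h_i\le T^{\delta-1}$ are *aligned*. By this we mean that their normals, up to sign, make pairwise angles at most $\gamma=T^{-\delta}$.

**Lemma 2.** *$\mu(A)\to0$ as $T\to\infty$.*

*Proof.* **Step 1: disjoint sets of frames.** Let $J=\lfloor(\delta/10)\log_2T\rfloor$. For $-J\le k\le2J$ put
$$T_k=2^{k-2J}T,\qquad b_k=2^{k-2J}T^{\delta-1}.$$
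A *$k$-miss* is a near miss with $|s_i|\le T_k$ and $h_i\le b_k$. Let $A_k$ be the set of clean points whose $k$-misses are aligned. These sets decrease to $A_{2J}=A$.

Let $N$ be the set of clean points having a $(-J)$-miss. For any other clean $z$, rule (R) gives $(z,e)\in V(T_{-J}/2,b_{-J})$ for all $e$. Since $T_{-J}b_{-J}\ge T^{2\delta/5}$, (9) shows that $\mu(N)\to1$.

For $1\le k\le J$ put
$$\eta_k=4^{-k},\qquad w_k=\frac1{\eta_kT_k}=\frac{2^k}{T_0}.$$
Uniformly in $k$, we have $\gamma+T^{-1/5}=o(\eta_k)$ and $w_k=o(b_{-J})$. Let $G_k$ consist of the frames $(z,e)$ such that $z\in A_k$, $z$ has a $k$-miss, and every $k$-miss satisfies
$$\eta_k\le|e\cdot n_i|\le2\eta_k.$$
The $G_k$ are disjoint. For each $z$, the fraction of vectors $e$ with $(z,e)\in G_k$ is at most $C\eta_k$. For $z\in A\cap N$ it is at least $c\eta_k$.

**Step 2: near invariance.** Let $\ell=\lfloor\sqrt J\rfloor$. We claim that each shift $(s,0)$ with $|s|\le T_k$, and each shift $(0,y)$ with $|y|\le w_k$, moves measure at most $\eta_k\Delta_k$ out of $G_k$, where
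$$\Delta_k=C\mu(A_{k-\ell}\setminus A_{k+1})+o(1)$$
uniformly in $k$. Since the $A_k$ are nested,
$$\sum_{k=1}^J\Delta_k\le C(\ell+1)+o(J)=o(J).\tag{11}$$

Let $(z,e)\in G_k$ be shifted to $(z',e)$. Discarding a set of points $z$ costs only $C\eta_k$ times its measure. So we may assume $z\in N$, and we let $n_*$ be the normal of its first $(-J)$-miss. At a cost $O(\gamma)$, we may also assume that $|e\cdot n_*|$ is farther than $\gamma$ from $\eta_k$ and $2\eta_k$.

For a shift $(s,0)$, we may further assume $z\in A_{k+1}$ and $z'\in N$. Every $k$-miss of $z'$ is a $(k+1)$-miss of $z$. These are aligned with one another and with $n_*$, so $(z',e)\in G_k$.

For a shift $(0,y)$, discard those $z$ that have a near miss with $|s_i|\le T_{k-\ell}+2$ and $h_i\le2/T_k$. By (3) they have measure $O(2^{-\ell})$. For the remaining $z$, every near miss in this time range satisfies $|y\,e\cdot n_i|<h_i$. Indeed, for a $k$-miss the left side is at most $2/T_k$, and for any other near miss $h_i>b_k>w_k$.

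By (R), every $(k-\ell)$-miss of $z'$ then comes from a $k$-miss of $z$, and $n_*$ is the normal of one of them. There are three cases.

- If $z'\in A_k$, then $(z',e)\in G_k$.
- The frames with $z'$ unclean have measure $O(T^{-1/5})$.
- Otherwise $z'\in A_{k-\ell}\setminus A_k$, and its first $(k-\ell)$-miss satisfies $|e\cdot n_i|\le2\eta_k$. Such frames have measure at most $C\eta_k\,\mu(A_{k-\ell}\setminus A_k)$.

Since the shift preserves $m$, the claim follows.

**Step 3: smoothing.** Use scaled coordinates with $\tau=T_0$, and write $r=r_\tau$. The shifts of Step 2 are the coordinate shifts of scaled length at most $2^k$. Thus one scaling serves all $k$.

Fix $0<\lambda<1/4$. For $\lambda^2/2\le\nu\le1/2$ and large $T$,
$$m\big(G_k\cap\{r\le\nu2^k\}\big)\le C\eta_k\nu^2.\tag{12}$$
To see this, note that by (R) such a frame has a near miss with $|s_i|\le\nu T_k+1$ and $h_i\le\nu w_k|e\cdot n_i|$. This is a $k$-miss, so $h_i\le2\nu/T_k$. Now apply (3).

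Let $g_k$ be the indicator of $G_k$. Where $r\ge\lambda^22^k$, let $\tilde g_k(\xi)$ be the average of $g_k(\xi+\zeta)$ against a standard smooth mollifier of scaled radius $\lambda^22^{k-1}$. Let $\omega_k(\xi)$ be the uniform average of $|g_k(\xi+\zeta)-g_k(\xi)|$ over the same disc. This disc is free, so each of its shifts is a composition of two coordinate shifts. Step 2 gives $\int\omega_k\,dm\le4\eta_k\Delta_k$. Moreover,
$$|\tilde g_k-g_k|\le C\omega_k,\qquad|\nabla\tilde g_k|^2\le C\lambda^{-4}4^{-k}\omega_k.$$

Let $\chi_k$ be $0$ for $r\le\lambda^22^k$, be $1$ for $r\ge\lambda2^k$, and be linear in $\ln r$ in between. Put $f_k=\chi_k\tilde g_k$, extended by zero. On a mollifying disc, $r$ differs from its central value by a factor at most 2. Invariance of $m$ and a dyadic summation of (12) therefore give
$$\int|\nabla\chi_k|^2\tilde g_k^2\,dm\le\frac C{\ln^2(1/\lambda)}\int_{G_k\cap\{\lambda^2/2\le2^{-k}r\le2\lambda\}}\frac{dm}{r^2}\le\frac{C4^{-k}\eta_k}{\ln(1/\lambda)}.$$
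Using $4^{-k}=\eta_k$, and (12) once more, we obtain
$$\mathcal E_\tau(f_k)\le C\eta_k^2\Big(\frac{\Delta_k}{\lambda^4}+\frac1{\ln(1/\lambda)}\Big),\qquad\int_{G_k}(1-f_k)\,dm\le C\eta_k(\lambda^2+\Delta_k).\tag{13}$$

**Step 4: combining the scales.** The function $F=\max_{1\le k\le J}f_k/\eta_k$ is $(\lambda^2/T_0)$-admissible. The energy of a maximum is at most the sum of the energies. By (11) and (13),
$$\mathcal E_\tau(F)\le\frac{CJ}{\ln(1/\lambda)}+o(J).$$
Since the $G_k$ are disjoint,
$$\int_{\Omega_R}F\,dm\ge\sum_k\eta_k^{-1}\int_{G_k\cap\Omega_R}f_k\,dm\ge J\big(c\mu(A)-C\lambda^2-C\kappa(R)-o(1)\big).$$
Apply Lemma 1 to $F$. For large $T$ its logarithm is at most $CJ/\delta$, so the powers of $J$ cancel:
$$\limsup_{T\to\infty}\mu(A)\le C\Big(\lambda^2+\kappa(R)+\frac R{\sqrt{\delta\ln(1/\lambda)}}\Big).$$
Let $\lambda\to0$ and then $R\to\infty$. ∎

### 3.4 Subblocks in three dimensions

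Let $\mathcal K(z)$ be the set of $u\perp v$ for which the strip $\{sv+yu:|s|\le T,\ 0\le y\le1\}$ is free. This is the cross section of the parallel beam around the orbit. Write $z+u$ for the translated phase point. Put $\beta=T^{3\delta-1}$, which is $o(\rho)$.

For clean $z$, rule (R) and condition 3 show that, within the disc $|u|\le2\beta$, the set $\mathcal K(z)$ is given by
$$u\cdot n_i<h_i\quad\text{for all near misses with }|s_i|\le T.\tag{14}$$
It is therefore convex there. If $u\in\mathcal K(z)$ and $|u|\le\beta$, the same wedges show that $\mathcal K(z+u)$ agrees with $\mathcal K(z)-u$ in the disc of radius $\beta$.

Let $L$ be the set of clean $z$ for which $\mathcal K(z)$ contains a vector of length $\beta$.

**Lemma 3.** *$\mu(L)\to0$ as $T\to\infty$.*

*Proof.* Let $L'$ be the set of all $z$ for which $\mathcal K(z)$ contains two opposite vectors of length $\beta/4$. For a clean point of $L'$, (14) forces every normal with $|s_i|\le T$ and $h_i\le T^{\delta-1}$ to be perpendicular to these vectors within $O(T^{-2\delta})$. Since $v^\perp$ is two-dimensional, the point lies in $A$. Hence $\mu(L')\to0$ by Lemma 2.

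Let $\mathcal K_\beta(z)$ be the part of $\mathcal K(z)$ with $|u|<\beta$, and let $M(z)$ be its area. Suppose $z\in L$, with $u_0\in\mathcal K(z)$ of length $\beta$. For $u\in\frac12u_0+\frac14\mathcal K_\beta(z)$, convexity gives $u\in\mathcal K_\beta(z)$ and $u\pm u_0/4\in\mathcal K(z)$. So $z+u\in L'$. These $u$ fill an area $M(z)/16$, and convexity also gives $M(z+u)\le4M(z)$. Therefore
$$1\le64\int_{\mathcal K_\beta(z)}\frac{\mathbf 1_{L'}(z+u)}{M(z+u)}\,du\qquad(z\in L).$$
The involution $(z,u)\mapsto(z+u,-u)$ preserves both $d\mu\,du$ and the relation $u\in\mathcal K_\beta(z)$. Integrating over $z$ thus gives $\mu(L)\le64\mu(L')$. ∎

Now take $T=t^{1-6\delta}$. Let $z_1,z_2$ be the images of $z\in\mathcal B$ at the times $t_1=t/3$ and $t_2=2t/3$. By Lemma 3 and (3), the following holds with probability tending to one: both points are clean, neither lies in $L$, and their near misses with $|s_i|\le T$ have $h_i\ge T^{-1-\delta}$. Fix such a $z$.

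Write the unfolded orbits near that of $z$ as graphs of affine functions $y(s)\in v^\perp$. We claim that $|y(t_1)|,|y(t_2)|<2\beta$ throughout the subblock of $z$. If not, follow a path in the subblock until equality first occurs, say at $t_1$. The slopes along this path are at most $12\beta/t$. So for $|s-t_1|\le T$,
$$|y(s)-y(t_1)|\le12\beta T/t=o(T^{-1-\delta}).$$
For the last line of the path, $y(t_1)/2\notin\mathcal K(z_1)$. By (14), some near miss has $y(t_1)\cdot n_i\ge2h_i$. Hence $y(s)\cdot n_i>h_i$ on the whole interval $|s-t_1|\le T$.

The corresponding edge lies in the plane $y\cdot n_i=h_i$, and it makes a much larger angle with the axis than any line of the path does. Viewed along $n_i$, each line therefore crosses it at a single point. This point varies continuously and stays inside the wedge. There $y\cdot n_i-h_i$ is negative for the first line and positive for the last. So an intermediate orbit hits the edge before time $t$, a contradiction.

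The claim gives $p_t(z)\le C\beta^4t^{-2}\le Ct^{-6+36\delta}$, and $\delta$ is arbitrarily small. Since $-\ln p_t\ge0$, it follows that $H_1(t)\ge(6-o(1))\ln t$. Together with (4), (5) and monotonicity in $q$, this proves the following.

**Theorem 2.** *For every three-dimensional table and every block, $-\ln p_t/\ln t\to6$ in probability. For $3/4<q\le1$ one has $H_q(t)=(6+o(1))\ln t$. In particular,*
$$t^{1-o(1)}\le S_{5/6}(t)\le Ct.$$

## 4 Discussion

The proofs show that a typical subblock has width $t^{-2+o(1)}$ in each transverse velocity and $t^{-1+o(1)}$ in each transverse position. The first width confirms the factor $t^2$ per transverse direction found in [1]. The second comes from the finite width of the initial block. It is absent from the count in [1], which includes instead a factor $t$ from the spread in speeds. The resulting exponents, $2d-1$ there and $3(d-1)$ here, agree for $d=2$ and differ for $d=3$.

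Two difficulties raised in [1] were the dependence on the coarse graining lengths and the positive entropy of integrable systems. The limit of $H_1(t)/\ln t$ exists and is independent of $\epsilon_r$ and $\epsilon_v$, so it needs no rescaling. For polygons it also detects integrability, if the corners of angle $\pi/k$ are ignored. The rectangle and the three integrable triangles then have a single subblock, and the limit is $0$. For every other polygon it is $3$, by Theorem 1.

We have not proved the exponential distribution of cell sizes assumed in [1], nor the prefactor derived from it. We also do not know whether the logarithm in Theorem 1(a) can be removed. For $d\ge4$ one would have to exclude normals concentrated near a subspace of dimension $j\ge2$. The analogues of $G_k$ then have measure $\eta_k^j$, and the weights in Step 4 no longer balance. The exponent $3(d-1)$ is therefore established here only for $d=2$ and $d=3$, where it holds for every configuration of scatterers.
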